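\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\mathbf U}
\newcommand{\K}{\mathbf K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sfz}{\mathsf z}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfD}{\mathsf D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
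\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\STEP}[1]{\smallskip\noindent\underline{\emph{Step #1}}}

\begin{document}

\title[Balanced-Viscosity solutions without compactness]{Balanced-Viscosity solutions to multi-rate systems\\ without compactness in the internal variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vanishing-viscosity limit for an elastic variable $u$ with relaxation time $\eps^\alpha$, coupled to an internal variable $z$ with relaxation time $\eps$. The energy contains no gradient of $z$ and need not be convex in $z$. The coupling is smoothing, as in interface, strain-gradient, and nonlocal models. We prove that the limit satisfies an exact energy-dissipation balance and we identify each of its terms. The viscosity in $u$ dissipates only at countably many times. The viscosity in $z$ may dissipate continuously in time, for every $\alpha>0$, because the material points perform Balanced-Viscosity jumps at different instants. The resulting class of solutions is closed under homogenization and space discretization. For scalar $z$ and sufficiently strong disorder the solution is unique. As an application we determine the structure of Roub\'\i\v cek's defect measure for irreversible adhesive contact with Signorini conditions in three dimensions.
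\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Rate-independent systems with local internal variables}
In the classical models of adhesion, damage, and phase transformation, the internal variable obeys a separate flow rule at each material point. Different points interact only through the displacement. The energy then has the form
\begin{equation}\label{eq:E}
 \cE(t,u,z)=\Phi(u)+I_\K(u)-\langle\ell(t),u\rangle+\int_X f\big(y(x),Ju(x),z(x)\big)\dd\nu(x).
\end{equation}
Here $\Phi$ is the elastic energy, $I_\K$ is the indicator function of a convex constraint, and $y(x)$ collects material parameters. The quantity $Ju$ drives the internal variable; it may be the opening of an interface, the strain in a strain-gradient material, or an averaged strain. Given a $1$-homogeneous dissipation density $R$ and a constraint $z\in Z$, we are interested in the limit $\eps\to0^+$ of the multi-rate system
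\begin{subequations}\label{eq:intro}
\begin{align}
 \eps^\alpha\dot u+\partial_u\cE(t,u,z)&\ni0,\\
 \partial R(\dot z)+\eps\dot z+f_z(y,Ju,z)+\partial I_Z(z)&\ni0\qquad\text{a.e.\ in }X .
\end{align}
\end{subequations}

\subsection{The vanishing-viscosity approach}
The use of an arclength parameter to resolve the jumps of such limits was introduced in \cite{EM06}. It led to the theory of Balanced-Viscosity (BV) solutions \cite{MRS12,MRS16}, in which the energy balance is exact and viscosity contributes only at the jump times. Multi-rate systems were treated in \cite{MRS16b} in finite dimensions, and by Mielke and Rossi \cite{MR23} in Banach spaces. The theory of \cite{MR23} requires that the energy sublevels be compact in $z$, that $R$ be finite, that $\int_0^T\|\dot u_\eps\|\dd t$ be bounded, and that a chain rule hold along the limiting curves. The first condition excludes \eqref{eq:E}. In applications it is enforced by adding a gradient of $z$ to the energy.

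Less is known in the absence of such a term. For softening plasticity \cite{DDMM08} and for nonconvex elastic energies \cite{Fia09}, the limit has been described by Young measures, which \cite{Fia09} views as stochastic processes. These solutions satisfy a stability condition and an energy inequality. For adhesive contact of Kelvin--Voigt bodies, Roub\'\i\v cek \cite{Rou13} restores the balance by a \emph{defect measure}, defined as the weak limit of the viscous dissipation. This measure was explored numerically in \cite{RPM13}, and \cite{Sca17} gives a detailed description of the limit in one space dimension. For a cohesive law see also \cite{Cag08}. Whether such a defect lives on the jump times is a delicate question already for gradient flows without internal variables, see \cite{ARS26}. It can fail to do so: for a chain of bistable viscoelastic springs, Mielke and Truskinovsky \cite{MT12} showed that many small snaps add up to a continuous plastic dissipation.

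\subsection{Main results}
We assume that $\cE$ is uniformly convex in $u$, that $Z$ is bounded, and that $J$ is compact into $L^1$ and bounded into $L^q$ for some $q>2$. The internal variable may be vector-valued, the flow rule may be unidirectional, and $f$ may be nonconvex in $z$. Neither a bound on the variation of $u_\eps$ nor a chain rule is assumed.

In this setting the limit is in general \emph{not} a BV solution, as we show in Section \ref{s:example}. We replace that notion by the one of a \emph{BV ensemble} (Definition \ref{def:BV}). It consists of a continuous parametrized curve $(\sft,\sfu)$ and of a probability distribution of paths of single material points. Each path is a finite-dimensional BV evolution with its own jump times. We prove the following.
\begin{enumerate}
\item For every $\alpha>0$ the viscous solutions converge, along a subsequence, to a BV ensemble. The convergence of $u_\eps$ is strong, and each of the three dissipation mechanisms converges without loss (Theorem \ref{th:VV}). The material parameters, the initial state $z_\eps(0)$, and the discretization of $J$ may vary with $\eps$.
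\item The limit of $\eps^\alpha\|\dot u_\eps\|^2\dd t$ is purely atomic. The non-atomic part of the limit of $\eps\|\dot z_\eps\|_{L^2}^2\dd t$ is the mean cost of the jumps of single points, and it vanishes if $f$ is convex in $z$.
\item BV ensembles exist for all initial data (Theorem \ref{th:exist}), and limits of BV ensembles are BV ensembles (Theorem \ref{th:main}). Hence vanishing viscosity, homogenization, and mesh refinement lead to the same class of solutions in whichever order they are taken.
\item For scalar $z$, either strict convexity in $z$ or an arbitrarily weak non-atomic disorder makes the ensemble deterministic. For strong disorder the limit is unique and does not depend on $\alpha$ (Theorem \ref{th:scalar}).
\end{enumerate}

The proof rests on one observation. If the solutions are parametrized by the dissipated energy, then $u_\eps$ is uniformly H\"older continuous with exponent $1/2$. Since $q/2>1$, Kolmogorov's continuity criterion turns this into a H\"older bound for the history $s\mapsto Ju_\eps(s)(x)$ \emph{at almost every point $x$}. We can therefore pass to the limit point by point, after lifting the solutions to measures on a space of paths in the spirit of the superposition principle \cite[Ch.\,8]{AGS08}. The exponent $1/2$ is critical for the chain rule, and $q>2$ is used there a second time.

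Our results complement those of \cite{MR23} and do not contain them, since we allow neither gradients of $z$ nor non-quadratic viscosities. Couplings through the local strain of a simple material, as in \cite{DDMM08,Fia09}, are not covered. For non-smoothing couplings assertion (2) is false, see Remark \ref{rm:sharp}.

\subsection{Application to delamination}
The delamination model of \cite[Sec.\,8]{MR23} contains a Laplacian of $z$, permits healing, and penalizes interpenetration instead of excluding it. In Section \ref{s:delam} we remove all three modifications. In particular, Theorem \ref{th:delam} shows that the defect measure of \cite{Rou13} is atomic in time and absolutely continuous in space, and expresses it through viscous transitions at frozen load.

\subsection{Plan of the paper}
Section \ref{s:example} presents an explicit example, and Section \ref{s:setup} fixes the assumptions. The solution concept and the main results are stated in Section \ref{s:ens}, and the proofs are given in Section \ref{s:proofs}. Section \ref{s:delam} treats delamination. The chain rule and an auxiliary existence result are proved in the appendices.

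\subsection{General notation}
Dots and primes denote derivatives with respect to time and to artificial parameters, respectively. We write $\EE$ for expectation and $h_\#$ for the push-forward of measures by $h$. Subsets of $[0,S]$ carry the relative topology. The constant $C$ may change from line to line.

\section{A prototypical example}\label{s:example}

Let $u\in\R$, $X=Z=[0,1]$, $R=|\cdot|$, $T=3$, and
\[
 \cE(t,u,z)=u^2-tu+\int_0^1\Big((x-u)z(x)-\tfrac12z(x)^2\Big)\dd x,\qquad u_\eps(0)=0,\quad z_\eps(0)=0 .
\]
Then $\eps^\alpha\dot u_\eps=t-2u_\eps+\int z_\eps\dd x$, so $u_\eps\ge0$. The driving force $u_\eps-x+z_\eps$ is at least $-1$, so $z_\eps$ is nondecreasing in time. Let $u_\eps^*(t)=\max_{[0,t]}u_\eps$. The points $x>u^*_\eps(t)-1$ have not moved by time $t$. Evaluating the equation where the maximum is attained gives $2u^*_\eps\le t+(u^*_\eps-1)_+$, that is,
\[
 u_\eps(t)\le u(t):=\max\{t/2,\,t-1\}.
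\]
By Theorem \ref{th:VV} below, any limit $\tilde u$ is in equilibrium and locally stable at all but countably many times. Stability forces $z=1$ for $x<\tilde u-1$, whence $2\tilde u\ge t+(\tilde u-1)_+$ and $\tilde u\ge u$. Thus the limit is $u(t)$ together with $z(t)=\ind_{\{x<t-2\}}$.

This curve is Lipschitz in $\R\times L^1$ and continuous in $\R\times L^2$. A BV solution without jumps dissipates through $R$ only, here at rate $1$ on $(2,3)$. However, on this interval $\frac{\dd}{\dd t}\cE-\partial_t\cE=-3/2$. The missing energy cannot come from the viscosity in $u$, whose contribution is atomic by Theorem \ref{th:VV}. Therefore
\[
 \eps^\alpha|\dot u_\eps|^2\dd t\wsto0,\qquad \eps\|\dot z_\eps\|^2_{L^2}\dd t\wsto\tfrac12\ind_{(2,3)}\dd t\qquad\text{for every }\alpha>0 .
\]
The explanation is that the point $x$ snaps from $0$ to $1$ at time $2+x$, at viscous cost $1/2$. No reparametrization that is common to all points can resolve these jumps.

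\section{Setup}\label{s:setup}

\subsection{Assumptions}
Throughout, $\U$ is a separable Hilbert space, identified with its dual. Further, $X$ is a Polish space with a Borel probability measure $\nu$, $Y$ is a compact metric space, $q\in(2,\infty)$, and $r:=q/2-1$. The following three hypotheses are always in force.

\begin{hypothesis}[Elastic energy and coupling]\label{h:el}
The set $\K\subset\U$ is nonempty, closed, and convex. The functional $\Phi:\U\to\R$ is bounded on bounded sets, and $\Phi-\frac\kappa2\|\cdot\|^2$ is convex for some $\kappa>0$. The load satisfies $\ell\in C^1([0,T];\U)$. The operator $J:\U\to L^q(X;\R^n)$ is linear and bounded, and it is compact into $L^1(X;\R^n)$.
\end{hypothesis}

\begin{hypothesis}[Dissipation]\label{h:R}
The set $Z\subset\R^N$ is nonempty, compact, and convex. The function $R:\R^N\to[0,\infty]$ is convex, lower semicontinuous, and positively $1$-homogeneous, with $R(0)=0$ and $R\ge c_R|\cdot|$ for some $c_R>0$. Either $Z$ is a polytope or $R$ is finite.
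\end{hypothesis}

\begin{hypothesis}[Local energy]\label{h:f}
The function $f:Y\times\R^n\times Z\to\R$ and its gradient $f_z$ are continuous. It is convex in $a$, and $f+\frac\Lambda2|z|^2$ is convex in $z$ for some $\Lambda\geq0$. Moreover,
\begin{equation}\label{eq:lip}
 |f(y,a,z)-f(y,\hat a,z)|+|f_z(y,a,z)-f_z(y,\hat a,z)|\le C(1+|a|^r+|\hat a|^r)|a-\hat a| .
\end{equation}
\end{hypothesis}

It follows that $|f|+|f_z|\le C(1+|a|^{q/2})$ and $f\ge-C(1+|a|)$. We often omit the argument $y$. Integrating \eqref{eq:lip} along a segment in $Z$ gives
\begin{equation}\label{eq:cross}
 |f(a,z)-f(a,\hat z)-f(\hat a,z)+f(\hat a,\hat z)|\le C(1+|a|^r+|\hat a|^r)|a-\hat a|\,|z-\hat z| .
\end{equation}

\subsection{The local slope and the viscous system}
Let $T_Z(z)$ be the closed cone generated by $Z-z$. We define the \emph{slope} and the \emph{viscous velocity} by
\begin{align*}
 g(y,a,z)&:=\max\{-f_z\cdot w-R(w)\,:\,w\in T_Z(z),\ |w|\le1\},\\
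 v(y,a,z)&:=\operatorname{argmin}\{R(w)+f_z\cdot w+\tfrac12|w|^2\,:\,w\in T_Z(z)\}.
\end{align*}
The state $z$ is called \emph{stable} for $(y,a)$ if $g(y,a,z)=0$.

\begin{lemma}\label{l:slope}
The function $g$ is lower semicontinuous, $|v|=g\le|f_z|$, and
\begin{equation}\label{eq:slope}
 R(w)+g|w|+f_z\cdot w\ge0\qquad\text{for all }w\in T_Z(z).
\end{equation}
For $\mu\ge0$, the vector $\mu v$ is the only $w\in T_Z(z)$ with $|w|=\mu g$ for which equality holds.
\end{lemma}

\begin{proof}
If $Z$ is a polytope, then $T_Z(z)\subset T_Z(\hat z)$ for $\hat z$ near $z$. If $R$ is finite, it is continuous, and each element of $T_Z(z)$ is a limit of elements of $T_Z(\hat z)$ as $\hat z\to z$. In both cases $g$ is lower semicontinuous. Inequality \eqref{eq:slope} follows by homogeneity. It shows that the function minimized by $v$ is at least $\frac12(|w|-g)^2-\frac12g^2$. The value $-\frac12g^2$ is attained at $g$ times a maximizer in the definition of $g$. Uniqueness of the minimizer gives the remaining assertions.
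\end{proof}

For measurable $y:X\to Y$, a \emph{viscous solution} is a pair $u\in H^1(0,T;\U)$, $z\in H^1(0,T;L^2(X;\R^N))$ with values in $\K$ and $Z$ such that
\begin{equation}\label{eq:visc}
 \eps^\alpha\dot u+\partial_u\cE(t,u,z)\ni0,\qquad \eps\dot z=v(y,Ju,z)\qquad\text{a.e.}
\end{equation}
Every solution of \eqref{eq:intro} solves \eqref{eq:visc}, since the normal cone to $Z$ is orthogonal to $\dot z$. For $N=1$ each equation is monotone in its own variable up to a linear term, and it depends in a Lipschitz way on the other variable, so the usual contraction argument provides solutions. We do not need this fact: Theorem \ref{th:exist} is proved by a staggered scheme that works for every $N$.

\section{Balanced-Viscosity ensembles}\label{s:ens}

\subsection{Admissible paths}
A \emph{clock} on $[0,S]$ is a pair $(G,m)$ with $G\subset[0,S]$ open and $0\le m\in L^\infty_{\rm loc}(G)$. The mobility $m$ plays the role of $1/\lambda$ in the differential characterization of \cite[Sec.\,5]{MR23}, and should be thought of as infinite outside $G$. For a compact interval $I$ we put $M(I):=\int_Im\dd s$ if $I\subset G$, and $M(I):=\infty$ otherwise.

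A \emph{path} is a Lipschitz curve $(\vs,\zeta):[0,1]\to[0,S]\times Z$ with $\vs$ nondecreasing and onto. We denote by $\sfz(s)$ and $\sfz(s^+)$ the values of $\zeta$ at the first and the last point of the fiber $\vs^{-1}(s)$. Thus $\sfz$ is left-continuous.

\begin{definition}[Admissible paths]\label{def:path}
A path is \emph{admissible} for $y\in Y$, an input $a\in C([0,S];\R^n)$, and a clock $(G,m)$ if:
\begin{itemize}
\item[(P1)] $R(\zeta')+g|\zeta'|+f_z\cdot\zeta'=0$ a.e.\ in $(0,1)$, where $g$ and $f_z$ are evaluated at $(y,a(\vs),\zeta)$;
\item[(P2)] $\zeta$ is constant on the fibers over $G$, and on $G$ the function $\sfz$ is locally Lipschitz with $\sfz'=m\,v(y,a,\sfz)$ a.e.;
\item[(P3)] for every $s\notin G$, the states $\sfz(s)$ and $\sfz(s^+)$ are stable for $(y,a(s))$.
\end{itemize}
\end{definition}

For $G=\emptyset$ this describes a finite-dimensional BV evolution with a merely continuous input. The frictional and viscous dissipation of a path are the measures
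\[
 \sfd_R:=\vs_\#\big(R(\zeta')\dd\sigma\big),\qquad \sfd_V:=\vs_\#\big(g|\zeta'|\dd\sigma\big),\qquad \sfd:=\sfd_R+\sfd_V .
\]

\begin{lemma}\label{l:path}
For an admissible path,
\begin{equation}\label{eq:dV}
 \sfd_V=\ind_G\,m\,g^2\dd s+\sum_{s\notin G}c(s)\,\delta_s,\qquad c(s):=f(a(s),\sfz(s))-f(a(s),\sfz(s^+))-\sfd_R(\{s\}).
\end{equation}
If $f$ is convex in $z$, if $\sfz(s_0)$ is stable, and if $a$ is constant on $[s_0,s_1]$, then $\sfd_V([s_0,s_1])=0$. In particular, $c(s)=0$ for all $s\notin G$ when $f$ is convex in $z$.
\end{lemma}

\begin{proof}
If $s\notin G$ and the fiber over $s$ is a single point, then $g=0$ there by (P3). On the countably many other fibers we integrate (P1), and on $G$ we use (P2). This proves \eqref{eq:dV}. In the convex case let $w=\sfz(s_1^+)-\sfz(s_0)$. By (P1), Jensen's inequality, and \eqref{eq:slope}, we have $\sfd_V([s_0,s_1])\le-f_z(a(s_0),\sfz(s_0))\cdot w-R(w)\le0$.
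\end{proof}

\subsection{Definition of BV ensembles}
We first introduce a class that contains both the viscous solutions and their limits. Given a curve $\sft$, random variables $x,y$, and a random path, we put
\[
 \cN_s(w):=\EE f\big(y,Jw(x),\sfz(s)\big)-\langle\ell(\sft(s)),w\rangle,\qquad \cE_s:=\Phi+I_\K+\cN_s .
\]
If $x$ has law $\nu$, then $\cE_s$ is $\kappa$-convex, Lipschitz on bounded subsets of $\K$, and subdifferentiable at every point of $\K$. We denote its minimizer by $\bar u(s)$.

\begin{definition}[Ensembles]\label{def:ens}
An \emph{ensemble} on $[0,S]$ consists of a nondecreasing Lipschitz surjection $\sft:[0,S]\to[0,T]$, a curve $\sfu\in C([0,S];\K)$, two clocks $(G_u,m_u)$ and $(G_z,m_z)$, and random variables $x\in X$, $y\in Y$, $a\in C([0,S];\R^n)$, $(\vs,\zeta)$, with the following properties.
\begin{itemize}
\item[(E1)] The law of $x$ is $\nu$, and for each $s$ we have $a(s)=J\sfu(s)(x)$ a.s. Almost surely, $(\vs,\zeta)$ is an admissible path for $y$, $a$, and $(G_z,m_z)$.
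\item[(E2)] $\sfu(s)=\bar u(s)$ for $s\notin G_u$. On $G_u$ the curve $\sfu$ is locally Lipschitz with $\sfu'\in-m_u\,\partial\cE_s(\sfu)$ a.e.
\item[(E3)] Let $\xi:=-\sfu'/m_u$ on $G_u\cap\{m_u>0\}$ and $\xi:=0$ elsewhere, and put
\[
 \sfD_u:=m_u\|\xi\|^2\dd s,\qquad\sfD_R:=\EE\,\sfd_R,\qquad\sfD_V:=\EE\,\sfd_V,\qquad\sfD_z:=\sfD_R+\sfD_V .
\]
Then $\sft'\dd s+\sfD_u+\sfD_z\le\dd s$, and $E(s):=\cE_s(\sfu(s))$ satisfies the energy-dissipation balance
\begin{equation}\label{eq:EDB}
 E(s)+(\sfD_u+\sfD_R+\sfD_V)([0,s])=E(0)-\int_0^s\langle\dot\ell(\sft),\sfu\rangle\,\sft'\dd\tau\qquad\text{for all }s\in[0,S].
\end{equation}
\end{itemize}
\end{definition}

The curves $\sft,\sfu$ and the clocks are deterministic. Randomness only describes the choice of a material point, and the oscillations of $y$ and $z$ near that point.

\begin{definition}[BV ensembles]\label{def:BV}
An ensemble is a \emph{BV ensemble of type $\alpha$} if $\sft'=0$ on $G_u\cup G_z$ and the following switching conditions hold:
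\begin{equation}\label{eq:switch}
\begin{cases}
 G_u\subset G_z\text{ and }m_z=0\text{ on }G_u&\text{for }\alpha>1,\\
 G_u=G_z\text{ and }m_u=m_z&\text{for }\alpha=1,\\
 G_z\subset G_u\text{ and }m_u=0\text{ on }G_z&\text{for }\alpha<1.
\end{cases}
\end{equation}
An ensemble is \emph{$\delta$-quasistatic of type $\alpha$} if, for every interval $I=[s_0,s_1]\subset[0,S]$,
\begin{equation}\label{eq:quasi}
 \sft(s_1)-\sft(s_0)\le\delta\big(1+\min\{M_u(I),M_z(I)\}\big)
\end{equation}
and
\begin{equation}\label{eq:quasi2}
\begin{cases}
 M_z(I)\le\delta(1+M_u(I))&\text{for }\alpha>1,\\
 M_u(I)\le M_z(I)+\delta\text{ and }M_z(I)\le M_u(I)+\delta&\text{for }\alpha=1,\\
 M_u(I)\le\delta(1+M_z(I))&\text{for }\alpha<1.
\end{cases}
\end{equation}
\end{definition}

Conditions \eqref{eq:switch} correspond to the switching conditions of \cite{MRS16b,MR23}. The new feature is the sum in \eqref{eq:dV}, which can be active while $\sft'>0$. A BV ensemble is $\delta$-quasistatic for every $\delta>0$.

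For a BV ensemble, let $\cT$ be the countable set of times $t$ for which $\sft^{-1}(t)$ is a nondegenerate interval. For $t\notin\cT$ the unique point $s(t)\in\sft^{-1}(t)$ lies outside $G_u\cup G_z$. At such times $\sfu$ is in equilibrium and $\sfz$ is a.s.\ stable.

\subsection{Convergence and existence results}
We allow the coupling and the load to vary, subject to
\begin{equation}\label{eq:data}
 \sup_k\|J_k\|_{\mathcal L(\U;L^q)}<\infty,\qquad J_k\to J\text{ in }\mathcal L(\U;L^1),\qquad\ell_k\to\ell\text{ in }C^1([0,T];\U).
\end{equation}
For example, $J_ku$ may be the piecewise constant average of $Ju$ on a mesh of vanishing size.

\begin{theorem}[Compactness and closure]\label{th:main}
Assume \eqref{eq:data}. For each $k$ consider an ensemble on $[0,S]$ for the data $(J_k,\ell_k)$ that is $\delta_k$-quasistatic of type $\alpha$. Suppose that $\delta_k\to0$ and that $\sfu_k(0)$ converges in $\U$. Then there are a subsequence and a BV ensemble of type $\alpha$ for $(J,\ell)$ such that:
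\begin{enumerate}
\item $\sft_k\to\sft$ and $E_k\to E$ uniformly, and $\sfu_k\to\sfu$ in $C([0,S];\U)$. Moreover $\sfu\in C^{1/2}([0,S];\U)$.
\item If the paths are parametrized with constant speed, then $(x_k,y_k,a_k,\vs_k,\zeta_k)\to(x,y,a,\vs,\zeta)$ in law. This holds jointly with $\sfz_k(s_k)\to\sfz(s)$ whenever $s_k\to s$.
\item $\sfD_u^k\wsto\sfD_u$, $\sfD_R^k\wsto\sfD_R$, and $\sfD_V^k\wsto\sfD_V$. Furthermore, $m_u^kQ(\xi_k)\wsto m_uQ(\xi)$ in $L^\infty(0,S)$ for every continuous quadratic form $Q\ge0$ on $\U$.
\end{enumerate}
\end{theorem}

In the next result nothing is assumed about $y_k$ and $z_k(0)$ beyond measurability. It therefore includes homogenization at an arbitrary speed relative to $\eps_k$.

\begin{theorem}[Vanishing-viscosity limit]\label{th:VV}
Assume \eqref{eq:data}, let $\eps_k\to0^+$, and let $(u_k,z_k)$ solve \eqref{eq:visc} with the data $\eps_k,J_k,\ell_k,y_k$. Suppose that $u_k(0)$ converges in $\U$. After reparametrization by time plus dissipated energy, these solutions satisfy the assumptions of Theorem \ref{th:main}. Along the subsequence provided there, for every $t\notin\cT$,
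\[
 u_k(t)\to\sfu(s(t))\text{ in }\U,\qquad(\mathrm{id},y_k,z_k(0),z_k(t))_\#\nu\rightharpoonup\operatorname{law}\big(x,y,\sfz(0),\sfz(s(t))\big).
\]
Moreover, as measures on $[0,T]$, we have $\big(\int_XR(\dot z_k)\dd\nu\big)\dd t\wsto\sft_\#\sfD_R$ and
\begin{align}
 \eps_k^\alpha\|\dot u_k\|^2\dd t&\wsto\sum_{t\in\cT}\Big(\int_{G_u\cap\sft^{-1}(t)}m_u\|\xi\|^2\dd s\Big)\delta_t,\label{eq:def-u}\\
 \eps_k\|\dot z_k\|_{L^2}^2\dd t&\wsto\sum_{t\in\cT}\Big(\int_{G_z\cap\sft^{-1}(t)}m_z\,\EE g^2\dd s\Big)\delta_t+\EE\sum_{s\notin G_z}c(s)\,\delta_{\sft(s)} .\label{eq:def-z}
\end{align}
If $f$ is convex in $z$, the last term vanishes.
\end{theorem}

\begin{theorem}[Existence]\label{th:exist}
For all $\alpha>0$, $u_0\in\K$, and measurable $y^0:X\to Y$, $z_0:X\to Z$, there is a BV ensemble of type $\alpha$ with $\sfu(0)=u_0$, $y=y^0(x)$, and $\sfz(0)=z_0(x)$.
\end{theorem}

\begin{remark}[The smoothing property cannot be dropped]\label{rm:sharp}
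Take $\U=L^2(0,1)$, $J=\mathrm{id}$, $Z=[0,1]$, $R=|\cdot|$, $T=3$, $\alpha<1$, and $\cE=\int_0^1(\frac12u^2-(t-x)u-uz)\dd x$, with $u_0=-x$ and $z_0=0$. For each fixed $x$ this is a separate scalar system, to which Theorem \ref{th:VV} applies. Its limit jumps from $z=0$ to $z=1$ at $t=1+x$ and releases the energy $3/2$. Friction accounts for $1$, and $\sfD_V=0$ by \eqref{eq:switch} and Lemma \ref{l:path}. Integration over $x$ gives $\eps^\alpha\|\dot u_\eps\|^2\dd t\wsto\frac12\ind_{(1,2)}\dd t$, in contrast to \eqref{eq:def-u}.
\end{remark}

\subsection{Scalar internal variables}
Let $Z=[0,1]$. We speak of a \emph{random bias} if $Y=Y_0\times B$ with a compact interval $B$, $y=(y_0,b)$, and $f=f^0(y_0,a,z)-bz$. In this case we put $\chi:=(x,y_0,\sfz(0))$. A nontrivial conditional law of $b$ given $\chi$ arises from rapidly oscillating coefficients $y_k$.

\begin{theorem}[Deterministic limits and uniqueness]\label{th:scalar}
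Let $Z=[0,1]$.
\begin{enumerate}
\item Suppose that $f$ is strictly convex in $z$, or that there is a random bias whose conditional law given $\chi$ has no atoms. Then in every ensemble $\sfz(s)$ is a.s.\ a function of $(x,y,\sfz(0))$. In particular, if $f$ is strictly convex in $z$ and if $y_k$ and $z_k(0)$ do not depend on $k$, then in Theorem \ref{th:VV} the sequence $z_k(t)$ converges strongly in $L^1(X)$ for every $t\notin\cT$.
\item Suppose that there is a random bias whose conditional law given $\chi$ has a density bounded by $\varrho$. Let $f_z$ be $L$-Lipschitz in $a$, and assume that
\[
 \theta:=2\varrho L^2\|J\|^2_{\mathcal L(\U;L^\infty)}/\kappa<1 .
\]
Let $\sfu(0)=\bar u(0)$ and let $\sfz(0)$ be a.s.\ stable. Then every BV ensemble has the form $\sfu=u\circ\sft$, $\sfz(s)=z(\sft(s))$ a.s., where $u$ is Lipschitz in $\U$ and $z$ is Lipschitz in the mean. The curve $u$ and the law of $(x,y,z(\cdot))$ are uniquely determined by $\sfu(0)$ and the law of $(x,y,\sfz(0))$. They do not depend on $\alpha$.
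\end{enumerate}
\end{theorem}

Under the assumptions of (2), the whole sequence $u_k$ in Theorem \ref{th:VV} converges uniformly on $[0,T]$ as soon as the initial laws converge. For bistable $f$ the limit is an equilibrium problem with hysteresis of Preisach type, cf.\ \cite{Vis94}.

\section{Proofs of the main results}\label{s:proofs}

\subsection{A priori estimates}
Fix $\beta\in(0,\frac12-\frac1q)$. We use Kolmogorov's criterion in the following form \cite[Thm.\,I.2.1]{RY99}. If a process $a$ with continuous trajectories satisfies $\EE|a(0)|^q\le C_1$ and $\EE|a(s)-a(\hat s)|^q\le C_1|s-\hat s|^{q/2}$ on $[0,S]$, then $\EE\|a\|^q_{C^\beta}\le C(C_1,S,q,\beta,n)$.

\begin{proposition}\label{p:est}
Every ensemble satisfies, for $s,\hat s\in[0,S]$, $h=|s-\hat s|$, and $1\le p\le2$,
\begin{gather}
 \|\sfu(s)\|+\|\bar u(s)\|\le C,\qquad|E(s)-E(\hat s)|\le Ch,\qquad\EE|\sfz(s)-\sfz(\hat s)|^p\le Ch,\label{eq:est1}\\
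 \|\sfu(s)-\sfu(\hat s)\|+\|\bar u(s)-\bar u(\hat s)\|\le Ch^{1/2},\qquad\EE\|a\|^q_{C^\beta}\le C.\label{eq:est2}
\end{gather}
Apart from $\Phi,f,R,Z,T,q,\beta$, the constant depends only on upper bounds for $S$, $\|\sfu(0)\|$, $\|J\|_{\mathcal L(\U;L^q)}$, and $\|\ell\|_{C^1}$. Moreover, put $d(s):=\|\sfu(s)-\bar u(s)\|$ and $\Sigma(s):=\EE\,g(y,a(s),\sfz(s))^2$. Then
\begin{equation}\label{eq:mob}
 \{d>0\}\subset G_u,\quad\kappa^2m_ud^2\le1\text{ a.e.\ in }G_u,\qquad\{\Sigma>0\}\subset G_z,\quad m_z\Sigma\le1\text{ a.e.\ in }G_z .
\end{equation}
\end{proposition}

\begin{proof}
We have $\cE_s(w)\ge\frac\kappa4\|w\|^2-C$, while \eqref{eq:EDB} gives $E\le C+C\max\|\sfu\|$. This bounds $\sfu$, and then also $\bar u$ and $E'$. The last bound in \eqref{eq:est1} follows from $c_R\EE|\sfz(s)-\sfz(\hat s)|\le h$ and the boundedness of $Z$. Every element of $\partial\cE_s(\sfu(s))$ has norm at least $\kappa d(s)$. Hence \eqref{eq:mob} follows from (E2), (P3), \eqref{eq:dV}, and $\sfD_u+\sfD_V\le\dd s$. For the same reason,
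\begin{equation}\label{eq:speed}
 \kappa\,d\,\|\sfu'\|\le m_u\|\xi\|^2\le1\qquad\text{a.e.\ in }G_u .
\end{equation}

We apply H\"older's inequality to \eqref{eq:cross}, noting that $\frac rq+\frac1q+\frac12=1$. It shows that on bounded sets $\cN_s-\cN_{\hat s}$ has Lipschitz constant at most $Ch^{1/2}$. Adding the two minimality conditions, we get
\[
 \kappa\|\bar u(s)-\bar u(\hat s)\|^2\le(\cN_s-\cN_{\hat s})(\bar u(\hat s))-(\cN_s-\cN_{\hat s})(\bar u(s))\le Ch^{1/2}\|\bar u(s)-\bar u(\hat s)\| .
\]
This is the estimate for $\bar u$. Now let $s<\hat s$. By \eqref{eq:speed} we have $\|\sfu'\|\le h^{-1/2}/\kappa$ on the open set $\{d>h^{1/2}\}$. If this set contains $[s,\hat s]$, the estimate for $\sfu$ follows. Otherwise, let $s_1$ and $s_2$ be the first and the last point of $[s,\hat s]$ at which $d\le h^{1/2}$. Then
\[
 \|\sfu(s)-\sfu(\hat s)\|\le h^{1/2}/\kappa+d(s_1)+\|\bar u(s_1)-\bar u(s_2)\|+d(s_2)\le Ch^{1/2}.
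\]
Finally, $\EE|a(s)-a(\hat s)|^q\le C\|\sfu(s)-\sfu(\hat s)\|^q\le Ch^{q/2}$, and Kolmogorov's criterion applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
We do not relabel subsequences. We may assume that $\sft_k\to\sft$ uniformly. By Proposition \ref{p:est} we may also assume that $E_k$ and $d_k$ converge uniformly, and we call the limit of the latter $d_\infty$.

\STEP{1. Compactness of the paths.}
Admissibility and the measures $\sfd_R,\sfd_V$ do not change if a path is reparametrized with constant speed. Its Lipschitz constant then equals its length $\mathsf L_k$, and $\EE\mathsf L_k\le S+S/c_R$. Together with \eqref{eq:est2}, this shows that the laws of $(x_k,y_k,a_k,\vs_k,\zeta_k,\mathsf L_k)$ are tight, where the function spaces carry the uniform norm. By the theorems of Prokhorov and Skorokhod \cite{Bil99}, we may realize a subsequence on one probability space in such a way that it converges a.s. The limit $(\vs,\zeta)$ is a path, and a.s.\ $\zeta_k'\wsto\zeta'$ in $L^\infty(0,1)$. All $x_k$ and $x$ have law $\nu$. Approximation by bounded continuous functions therefore gives
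\begin{equation}\label{eq:hx}
 \EE|h_k(x_k)-h(x)|\to0\qquad\text{whenever }h_k\to h\text{ in }L^1(X).
\end{equation}

Let $0\le\varphi\in C([0,S])$. By Lemma \ref{l:slope} and Ioffe's lower semicontinuity theorem \cite{Iof77}, almost surely
\begin{equation}\label{eq:lsc}
 \int\varphi\dd\sfd_R\le\liminf_k\int\varphi\dd\sfd^k_R,\qquad\int\varphi\dd\sfd_V\le\liminf_k\int\varphi\dd\sfd^k_V .
\end{equation}
The term $\int_0^1f_z\cdot\zeta_k'\dd\sigma$ converges. Hence the integral of the expression in (P1) is nonpositive in the limit. Since $\zeta'\in T_Z(\zeta)$ a.e., the integrand is nonnegative by \eqref{eq:slope}. Thus (P1) holds.

By Fatou's lemma, \eqref{eq:lsc} also holds for $\sfD_R$ and $\sfD_V$, so $\sfD_z\le\dd s$. In particular, for fixed $s$ the curve $\zeta$ is a.s.\ constant on $\vs^{-1}(s)$. If $s_k\to s$ and $\sigma_k\in\vs_k^{-1}(s_k)$, then all cluster points of $\sigma_k$ lie in $\vs^{-1}(s)$. Consequently
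\begin{equation}\label{eq:zconv}
 \sfz_k(s_k)\to\sfz(s)\quad\text{and}\quad\sfz(s_k)\to\sfz(s)\quad\text{a.s.\ whenever }s_k\to s .
\end{equation}

\STEP{2. Strong convergence of $\sfu_k$.}
Let $s_k\to s$ and $w_k\rightharpoonup w$ in $\U$. Then $J_kw_k\to Jw$ in $L^1$, and $f(y_k,J_kw_k(x_k),\sfz_k(s_k))$ is bounded in $L^2$. By \eqref{eq:hx}, \eqref{eq:zconv}, and Vitali's theorem, both $\cN^k_{s_k}(w_k)$ and $\cN_{s_k}(w_k)$ tend to $\cN_s(w)$. Hence, for a ball $\mathbf B$ containing all $\sfu_k(s)$, $\bar u_k(s)$, and $\bar u(s)$,
\begin{equation}\label{eq:unif}
 \omega_k:=\sup_{s\in[0,S]}\ \sup_{w\in\mathbf B}|\cN_s^k(w)-\cN_s(w)|\to0,\qquad\kappa\|\bar u_k(s)-\bar u(s)\|^2\le2\omega_k .
\end{equation}

Fix $s$ and $\eta>0$. If $d_\infty(s)\le\eta$, then $\limsup_{j,k}\|\sfu_k(s)-\sfu_j(s)\|\le2\eta$. Otherwise let $s_0$ be the last point before $s$ at which $d_\infty\le\eta$, or $s_0=0$ if there is none. The same bound then holds at $s_0$. By \eqref{eq:mob}, for large $k$ we have $[s_0,s]\subset G_u^k$ and $m_u^k\le C_\eta$ on this interval. There the subgradient inequality gives
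\[
 \langle\sfu_k',\sfu_k-\sfu_j\rangle\le m_u^k\big(\cE^k_\tau(\sfu_j)-E_k\big)\le C_\eta\big(\omega_k+\omega_j+\|E_k-E_j\|_\infty\big).
\]
We add the inequality with $j$ and $k$ exchanged and integrate over $[s_0,s]$. This gives again $\limsup_{j,k}\|\sfu_k(s)-\sfu_j(s)\|\le2\eta$. Thus $\sfu_k(s)$ is a Cauchy sequence. By \eqref{eq:est2} the convergence is uniform, and the limit $\sfu$ belongs to $C^{1/2}$. It follows that $d_\infty=d$, that $E_k\to E$ uniformly, and, by \eqref{eq:hx}, that $a(s)=J\sfu(s)(x)$ a.s.

\STEP{3. The clocks.}
By \eqref{eq:zconv} and Fatou's lemma, $\Sigma$ is lower semicontinuous, and $\Sigma(s)\le\liminf\Sigma_k(s_k)$ whenever $s_k\to s$. So $A_u:=\{d>0\}$, $A_z:=\{\Sigma>0\}$, and $A:=A_u\cup A_z$ are open. Let $\bullet\in\{u,z\}$, and let $I\subset A_\bullet$ be a compact interval. By \eqref{eq:mob}, for large $k$ we have $I\subset G_\bullet^k$ and $m_\bullet^k\le C_I$ on $I$. We define
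\[
 (G_u,G_z):=(A_u,A)\text{ if }\alpha>1,\qquad(A,A)\text{ if }\alpha=1,\qquad(A,A_z)\text{ if }\alpha<1 .
\]
In view of \eqref{eq:quasi2}, each point of $G_\bullet$ has a neighborhood in which $M_\bullet^k(I)\le C|I|+o(1)$, uniformly for all intervals $I$. By Helly's theorem and a diagonal argument there is $m_\bullet\in L^\infty_{\rm loc}(G_\bullet)$ such that
\begin{equation}\label{eq:Mconv}
 M_\bullet^k([s_0,s_1])\to\int_{s_0}^{s_1}m_\bullet\dd s\qquad\text{locally uniformly for }[s_0,s_1]\subset G_\bullet .
\end{equation}
Passing to the limit in \eqref{eq:quasi} and \eqref{eq:quasi2} gives $\sft'=0$ on $A$, as well as \eqref{eq:switch}.

\STEP{4. Admissibility of the paths.}
Choose a countable dense subset $H$ of $[0,S]\setminus G_z$ that contains all points of $[0,S]\setminus G_z$ which are isolated from at least one side. Since $\Sigma=0$ on $H$, almost surely $\sfz(s)=\sfz(s^+)$ is stable for all $s\in H$. Any other $s\notin G_z$ is approached by points of $H$ from both sides. Lower semicontinuity of $g$ then yields (P3).

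To prove (P2), fix a sample for which the convergences of Step 1 hold. Then $g$ is bounded along the approximating paths, uniformly in $k$. From (P2) for these paths and \eqref{eq:Mconv} we obtain
\[
 |\zeta(\sigma_1)-\zeta(\sigma_0)|\le C\,M_z([\vs(\sigma_0),\vs(\sigma_1)])\qquad\text{for }\sigma_0\le\sigma_1 .
\]
Hence $\zeta$ is constant on the fibers over $G_z$, the function $\sfz$ is locally Lipschitz on $G_z$, and $\sfz_k\to\sfz$ locally uniformly there. Write $g_k=g(y_k,a_k,\sfz_k)$. On a compact interval in $G_z$ we have $m_z^kg_k^2\le Cm_z^k$, so a subsequence of $m_z^kg_k^2\dd s$ converges weakly$^*$ to a measure $\lambda\dd s$. We claim that a.e.
\[
 m_zg^2\le\lambda,\qquad|\sfz'|^2\le m_z\lambda,\qquad R(\sfz')+\lambda+f_z\cdot\sfz'\le0 .
\]
The first inequality follows by approximating $g$ from below by continuous functions. For the other two, we pass to the limit in
\[
 |\sfz_k(s_1)-\sfz_k(s_0)|^2\le\int_{s_0}^{s_1}m_z^k\dd s\int_{s_0}^{s_1}m_z^kg_k^2\dd s,\qquad
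 R\big(\sfz_k(s_1)-\sfz_k(s_0)\big)+\int_{s_0}^{s_1}\big(m_z^kg_k^2+f_z\cdot\sfz_k'\big)\dd s\le0
\]
and then differentiate. Together with \eqref{eq:slope} we find $\lambda\le g|\sfz'|\le g(m_z\lambda)^{1/2}\le\lambda$. Therefore $|\sfz'|=m_zg$, and $\sfz'$ gives equality in \eqref{eq:slope}. Lemma \ref{l:slope} shows that $\sfz'=m_zv$. This proves (E1).

\STEP{5. The equation for $\sfu$.}
Outside $G_u$ we have $d=0$. Let $[s_0,s_1]\subset G_u$, let $w\in\K$, and let $Q\ge0$ be a continuous quadratic form. For large $k$,
\begin{align*}
 Q\big(\sfu_k(s_1)-\sfu_k(s_0)\big)&\le\int_{s_0}^{s_1}m_u^k\dd s\int_{s_0}^{s_1}m_u^kQ(\xi_k)\dd s,\\
 \tfrac12\|\sfu_k(s_1)-w\|^2-\tfrac12\|\sfu_k(s_0)-w\|^2&\le\int_{s_0}^{s_1}m_u^k\big(\cE_s^k(w)-E_k(s)\big)\dd s .
\end{align*}
We let $k\to\infty$, using \eqref{eq:Mconv} and \eqref{eq:unif} for a ball that contains $w$. The first inequality with $Q=\|\cdot\|^2$ shows that $\sfu$ is locally Lipschitz on $G_u$ with $\|\sfu'\|^2\le m_u$. The second gives $\langle\sfu',\sfu-w\rangle\le m_u(\cE_s(w)-\cE_s(\sfu))$ for a.a.\ $s\in G_u$, first for a countable dense set of $w$ and then for all $w\in\K$. This is (E2). The first inequality also shows that
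\begin{equation}\label{eq:Q}
 m_uQ(\xi)\le\lambda_Q\qquad\text{for every weak$^*$ cluster point $\lambda_Q$ of }m_u^kQ(\xi_k).
\end{equation}

\STEP{6. No dissipation is lost.}
Let $\widehat\sfD_u,\widehat\sfD_R,\widehat\sfD_V$ be weak$^*$ limits of $\sfD_u^k,\sfD_R^k,\sfD_V^k$. They satisfy the normalization in (E3), and passing to the limit gives \eqref{eq:EDB} with these measures in place of $\sfD_u,\sfD_R,\sfD_V$. By \eqref{eq:lsc} and \eqref{eq:Q},
\[
 \sfD_u\le\widehat\sfD_u,\qquad\sfD_R\le\widehat\sfD_R,\qquad\sfD_V\le\widehat\sfD_V .
\]
The limit satisfies the assumptions of the chain rule in Proposition \ref{p:chain}. Hence $\widehat\sfD_u+\widehat\sfD_R+\widehat\sfD_V\le\sfD_u+\sfD_R+\sfD_V$. All three inequalities are thus equalities, and (E3) follows. Finally, we apply \eqref{eq:Q} to $Q$ and to $C\|\cdot\|^2-Q\ge0$. The sum of the two inequalities is an equality, so $\lambda_Q=m_uQ(\xi)$. \qed

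\subsection{Proof of Theorems \ref{th:VV} and \ref{th:exist}}
We treat the viscous system and the staggered scheme together.

\begin{lemma}[Reparametrization]\label{l:repar}
Let $b_0,b_u,b_z$ be nonnegative step functions of $\vartheta\in[0,\Theta]$ with $b_0\le1$ and $\int b_0=T$. Let $(t,u,z)\in H^1(0,\Theta;\R\times\U\times L^2)$, with values in $[0,T]\times\K\times Z$, solve
\[
 t(0)=0,\qquad\dot t=b_0,\qquad\dot u\in-b_u\partial_u\cE(t,u,z),\qquad\dot z=b_zv(y,Ju,z).
\]
Then a reparametrization $\vartheta=\vartheta(s)$ turns this solution into an ensemble on the probability space $(X,\nu)$, with $G_\bullet=[0,S]$ and $m_\bullet=b_\bullet(\vartheta)\vartheta'$. Here $S$ may be any number above a threshold that depends only on upper bounds for $\Theta$, $\|u(0)\|$, $\|J\|_{\mathcal L(\U;L^q)}$, and $\|\ell\|_{C^1}$.
\end{lemma}

\begin{proof}
The energy is absolutely continuous along the solution, because $\cE$ is Lipschitz on bounded subsets of its domain in $\R\times\U\times L^2$. Consider a point where the solution and its energy are differentiable. The map $(u,z)\mapsto f_z(y,Ju,z)$ is continuous into $L^2$, so the increments of $t$ and $z$ contribute $\partial_t\cE\,\dot t+\int f_z\cdot\dot z\dd\nu$ to the derivative. The remaining difference quotient, which involves $u$ only, therefore converges. By the subgradient inequality for increments of both signs, its limit is $\langle\xi,\dot u\rangle$ for each $\xi\in\partial_u\cE$. Writing $\dot u=-b_u\xi$ and using Lemma \ref{l:slope}, we get
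\[
 \frac{\dd}{\dd\vartheta}\cE+P=-b_0\langle\dot\ell,u\rangle,\qquad P:=b_u\|\xi\|^2+\int_X\big(R(\dot z)+g|\dot z|\big)\dd\nu .
\]
As in Proposition \ref{p:est}, this bounds $u$ and $\int_0^\Theta P$. Let $\vartheta(s)$ be the inverse of $s(\vartheta)=\vartheta+\int_0^\vartheta P$, extended as a constant up to $S$. For a.a.\ $x$, the function $Ju(\cdot)(x)$ belongs to $H^1$ and is thus continuous and bounded. Then $z(\cdot,x)$ is Lipschitz, and the graph of $s\mapsto z(\vartheta(s),x)$ is an admissible path. Conditions (E2) and (E3) follow by a change of variables; note that $\|\sfu'\|^2\le m_u$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:VV}]
Apply Lemma \ref{l:repar} with $(b_0,b_u,b_z)=(1,\eps_k^{-\alpha},\eps_k^{-1})$. The increment of $\sft_k$ over an interval $I$ equals both $\eps_k^\alpha M_u^k(I)$ and $\eps_kM_z^k(I)$. Hence the ensembles are $\delta_k$-quasistatic with $\delta_k\to0$. If $t\notin\cT$ and $\sft_k(s_k)=t$, then $s_k\to s(t)$, which gives the convergence of the states. The three measures in the statement are the push-forwards of $\sfD_R^k,\sfD_u^k,\sfD_V^k$ by $\sft_k$. They therefore converge to the push-forwards of $\sfD_R,\sfD_u,\sfD_V$ by $\sft$. It remains to use $\sft(G_u\cup G_z)\subset\cT$ and Lemma \ref{l:path}.
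\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
For $\eps\in(0,1)$ choose $\tau\le\eps^{1+\alpha}$ with $T/\tau\in\mathbb N$. Divide $[0,3T]$ into stages of length $\tau$, on which $(b_0,b_u,b_z)$ takes cyclically the values
\[
 (1,0,0),\qquad(0,\eps^{-\alpha},0),\qquad(0,0,\eps^{-1}).
\]
The system in Lemma \ref{l:repar} can be solved stage by stage. The second stage is the gradient flow of a convex functional \cite{Bre73}, and the third is solved pointwise by Lemma \ref{l:ode}. In any interval, the times spent in the three kinds of stages differ by at most $\tau$. Thus the increment of $\sft$ over $I$, $\eps^\alpha M_u(I)$, and $\eps M_z(I)$ differ pairwise by at most $\tau$. The resulting ensembles are $\delta$-quasistatic with $\delta\to0$ as $\eps\to0$. Theorem \ref{th:main} yields a BV ensemble, and \eqref{eq:hx} identifies $y$ and $\sfz(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:scalar}}
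Put $R_\pm:=R(\pm1)\in(0,\infty]$ and $F(s,z):=-f_z(y,a(s),z)$. A state $z$ is stable if and only if
\[
 (F\le R_+\text{ or }z=1)\qquad\text{and}\qquad(F\ge-R_-\text{ or }z=0).
\]
The velocity $v$ equals $(F-R_+)_+-(F+R_-)_-$, except that it is zero where this value would point out of $[0,1]$. Hence $v^1\le v^2$ for two states $z^1>z^2$ whose forces satisfy $F^1\le F^2$. By (P1), up to null sets $\zeta'>0$ only where $F\ge R_+$, and $\zeta'<0$ only where $F\le-R_-$. As $F$ is continuous, a level $c$ is therefore an \emph{upper barrier} as long as $F(\vs,c)<R_+$: the path cannot pass from $\zeta\le c$ to $\zeta>c$. The level $1$ is always an upper barrier. Lower barriers are defined symmetrically.

\begin{lemma}[Comparison]\label{l:comp}
Consider two admissible paths for the same clock $(G,m)$, with forces $F^1,F^2$ and with $\sfz^1(0)\le\sfz^2(0)$. Suppose that $F^1<F^2$ on $[0,S]\times Z$, or that $F^1=F^2$ is strictly decreasing in $z$. Then $\sfz^1\le\sfz^2$.
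\end{lemma}

\begin{proof}
Let $F^1<F^2$, suppose that the claim fails, and let $s_*:=\inf\{\sfz^1>\sfz^2\}$. Put $p^i=\sfz^i(s_*)$ and $c^i=\sfz^i(s_*^+)$. By left continuity $p^1\le p^2$. Hence $s_*<S$ and $c^1\ge c^2$.

If $s_*\in G$, the four values coincide. Near $s_*$ we then have $F^1(s,\sfz^1)<F^2(s,\sfz^2)$, so $\sfz^1-\sfz^2$ cannot increase where it is positive. This contradicts the choice of $s_*$.

If $s_*\notin G$, the four states are stable. For $s$ near $s_*$, the level $c^2$ is therefore an upper barrier for the first path, and $p^1,c^1$ are lower barriers for the second. From $p^2\ge p^1$ we get $c^2\ge p^1$. So the first path stays below $c^2$, and $c^1=c^2$. After the fiber over $s_*$, the second path stays above $c^1$. Thus $\sfz^1\le\sfz^2$ in a right neighborhood of $s_*$, again a contradiction.

Now let $F^1=F^2=F$ be strictly decreasing. For $s\notin G$, every level above the stable state $\sfz^i(s)$ is an upper barrier, and every level below it is a lower barrier. Hence both paths are constant on all fibers, and the $\sfz^i$ are continuous with $\mathrm d\sfz^i=\vs^i_\#((\zeta^i)'\dd\sigma)$. Consider the open set $\{\sfz^1>\sfz^2\}$. At its points outside $G$, stability gives $-R_-\le F(s,\sfz^1)<F(s,\sfz^2)\le R_+$, so that $\mathrm d\sfz^1\le0\le\mathrm d\sfz^2$ there. At its points in $G$ we have $v^1\le v^2$. So $\sfz^1-\sfz^2$ is nonincreasing on each component of the set, which must then be empty.
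\end{proof}

\begin{proof}[Proof of Theorem \ref{th:scalar}]
\STEP{1. Dependence on the input.}
By continuity, the input $a$ of an ensemble is a.s.\ a function of $x$. Consider two random admissible paths with the same clock and the same $(x,y,\sfz(0))$. Let their inputs be functions of $x$ with $\|a^1-a^2\|_\infty\le\delta$. In the case of a random bias, fix $\chi$, $s$, and a level $c$. Let $B_c$ be the set of those $b$ for which admissible paths with $\sfz^1(s)>c\ge\sfz^2(s)$ exist. If $b,\hat b\in B_c$ and $\hat b-b>L\delta$, then Lemma \ref{l:comp} gives $c<\sfz^1_b(s)\le\sfz^2_{\hat b}(s)\le c$, which is absurd. Thus $\operatorname{diam}B_c\le L\delta$. For $\delta=0$ the set $B_c$ has at most one point, and no Lipschitz condition is needed.

For (1), take two copies of the path that are conditionally independent given $(x,y,\sfz(0))$. They satisfy $\sfz^1(s)=\sfz^2(s)$ a.s. In the non-atomic case this follows from the above with rational $c$, and in the strictly convex case it follows from Lemma \ref{l:comp}. So the conditional law of $\sfz(s)$ is a Dirac mass. If $y_k$ and $z_k(0)$ are fixed, then $\sfz(s)=h(x)$ for a measurable $h$. By \eqref{eq:hx} and \eqref{eq:zconv}, $\EE|\sfz_k(s_k)-h(x_k)|\to0$, which is the strong convergence in (1).

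Under the assumptions of (2), integration over $c\in[0,1]$ gives
\begin{equation}\label{eq:L1}
 \EE|\sfz^1(s)-\sfz^2(s)|\le2\varrho L\delta .
\end{equation}

\STEP{2. Absence of macroscopic jumps.}
Let $s_0=\min\sft^{-1}(t_0)$ for some $t_0$. Then $s_0=0$ or $s_0\notin G_u\cup G_z$. In both cases $w_0:=\sfu(s_0)$ minimizes $\cE_{s_0}$, and $\sfz(s_0)$ is a.s.\ stable. For $s_1>s_0$ put
\[
 \Delta:=\max_{[s_0,s_1]}\|\sfu-w_0\|,\qquad j:=\|J\|_{\mathcal L(\U;L^\infty)} .
\]
Fix $\chi$, $c$, and $s\in[s_0,s_1]$. Consider the biases $b$ for which there is an admissible path with $\sfz(s_0)$ stable and $\sfz(s_0)\le c<\sfz(s)$. Suppose that two of them satisfy $\hat b-b>Lj\Delta$. Then $\sfz_{\hat b}(s_0)$ lies in $[\sfz_b(s_0),c]$ by Lemma \ref{l:comp}, and it is an upper barrier for the path with bias $b$ on $[s_0,s_1]$. This is impossible. Arguing symmetrically for downward crossings, we obtain
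\[
 \EE|\sfz(s)-\sfz(s_0)|\le2\varrho Lj\Delta .
\]
Hence $\cN_s-\cN_{s_0}$ is Lipschitz with constant $\lambda:=\kappa\theta\Delta+C(\sft(s_1)-t_0)$. For $\hat\xi\in\partial\cE_s(w)$, uniform convexity gives
\[
 \langle\hat\xi,w-w_0\rangle\ge\cE_s(w)-\cE_s(w_0)+\tfrac\kappa2\|w-w_0\|^2\ge\kappa\|w-w_0\|^2-\lambda\|w-w_0\| .
\]
By (E2), the set where $\|\sfu-w_0\|>\lambda/\kappa$ lies in $G_u$, and $\|\sfu-w_0\|$ is nonincreasing there. So $\Delta\le\lambda/\kappa$, and since $\theta<1$ we get $\Delta\le C(\sft(s_1)-t_0)$. This proves the representation and the Lipschitz bounds in (2).

\STEP{3. Uniqueness.}
By Step 2, the path $(\sft\circ\vs,\zeta)$ is a.s.\ admissible on $[0,T]$ for the input $Ju(\cdot)(x)$ and the empty clock. Indeed, at each of the countably many $t\in\cT$, the first and the last state over $t$ both equal the stable state $\sfz(\min\sft^{-1}(t))$ a.s. Moreover, $u(t)$ minimizes the energy for every $t$.

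Given two BV ensembles, of any types, with the same initial data, we couple them so that they share $(x,y,\sfz(0))$. Uniform convexity and \eqref{eq:L1} give
\[
 \kappa\|u^1(t)-u^2(t)\|\le Lj\,\EE|z^1(t)-z^2(t)|\le\kappa\theta\max_{[0,T]}\|u^1-u^2\| .
\]
Thus $u^1=u^2$, and $z^1=z^2$ a.s.\ by \eqref{eq:L1} and left continuity.
\end{proof}

\section{Application to delamination}\label{s:delam}

\subsection{The model}
Let $\Omega^\pm\subset\R^3$ be disjoint bounded Lipschitz domains and let $\Omega=\Omega^+\cup\Omega^-$. The bodies are glued along a compact set $\Gamma_{\rm C}\subset\partial\Omega^+\cap\partial\Omega^-$, whose area we normalize to $1$. Each of them is clamped on a part of its boundary of positive area, and we call the union of these parts $\Gamma_{\rm D}$. Let $\mathbb C$ and $\mathbb D$ be symmetric positive definite elasticity and viscosity tensors. We take
\begin{gather*}
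 \U=H^1_{\Gamma_{\rm D}}(\Omega;\R^3),\qquad\|u\|^2=\int_\Omega\mathbb De(u){:}e(u)\dd x,\qquad\Phi(u)=\frac12\int_\Omega\mathbb Ce(u){:}e(u)\dd x,\\
 X=\Gamma_{\rm C},\qquad Ju=\jump u,\qquad\K=\{u:\jump u\cdot\mathbf n\ge0\text{ on }\Gamma_{\rm C}\},
\end{gather*}
where $\jump u=u^+-u^-$ and $\mathbf n$ points into $\Omega^+$. By Korn's inequality and the trace theorem, Hypothesis \ref{h:el} holds with $q=4$. Let $Z=[0,1]$. For a toughness $\gamma>0$ let $R(w)=\gamma|w|$ if $w\le0$ and $R(w)=\infty$ otherwise, so that healing is excluded.

Hypothesis \ref{h:f} is satisfied by the cohesive laws $f=\phi(z)\psi(a)+W(z)$. Here $\phi\ge0$ is convex and $C^1$, $W\in C^{1,1}$, and $\psi\ge0$ is convex with at most quadratic growth, but need not be differentiable. Theorems \ref{th:VV} and \ref{th:exist} therefore apply for every $\alpha>0$. If $W$ is strictly convex, then $z_k(t)$ converges strongly by Theorem \ref{th:scalar}, and viscosity dissipates only at the times in $\cT$.

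We now turn to Fr\'emond's model of adhesive contact \cite{Fre87,KMR06}, in which
\[
 f(a,z)=z\,\psi(a),\qquad\psi(a)=\tfrac12\mathbb Aa\cdot a,\qquad\mathbb A\ge0 .
\]
The initial datum is assumed to be stable, that is, $z_0(\psi(\jump{u_0})-\gamma)\le0$. For viscosities $\eta>0$ and $\eps>0$ the system reads
\begin{equation}\label{eq:fremond}
 \eta\dot u+\partial_u\cE(t,u,z)\ni0,\qquad\eps\dot z=-(\psi(\jump u)-\gamma)_+\ind_{\{z>0\}} .
\end{equation}
We also allow $\eps=0$, which is the case considered in \cite{Rou13,RPM13}. Then $u\in H^1(0,T;\U)$, the map $z:[0,T]\to L^\infty(\Gamma_{\rm C};[0,1])$ is nonincreasing, and the flow rule is replaced by the following two conditions for all $t$:
\begin{gather}
 z(t)\big(\psi(\jump{u(t)})-\gamma\big)\le0\quad\text{a.e.\ on }\Gamma_{\rm C},\label{eq:semi}\\
 \cE(t,u(t),z(t))+\gamma\int_{\Gamma_{\rm C}}(z_0-z(t))\dd\nu+\eta\int_0^t\|\dot u\|^2\dd\tau=\cE(0,u_0,z_0)-\int_0^t\langle\dot\ell,u\rangle\dd\tau .\label{eq:semiEB}
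\end{gather}

\subsection{The defect measure}

\begin{theorem}\label{th:delam}
Let $\eta_k\to0^+$ and $0\le\eps_k=o(\eta_k)$, and let $(u_k,z_k)$ be corresponding solutions with initial datum $(u_0,z_0)$. Then there are a subsequence, a nondecreasing Lipschitz surjection $\sft:[0,S]\to[0,T]$, a curve $\sfu\in C^{1/2}([0,S];\U)$, a nonincreasing Lipschitz curve $\bar z:[0,S]\to L^1(\Gamma_{\rm C};[0,1])$, and a clock $(G,m)$ with the following properties.
\begin{enumerate}
\item On $G$ we have $\sft'=0$ and $\sfu'\in-m\,\partial_u\cE(\sft,\sfu,\bar z)$. Outside $G$ we have $0\in\partial_u\cE(\sft,\sfu,\bar z)$.
\item For a.a.\ $x\in\Gamma_{\rm C}$ the opening $s\mapsto\jump{\sfu(s)}(x)$ has a continuous version. With $\Psi(s,x):=\max_{\tau\le s}\psi(\jump{\sfu(\tau)}(x))$, we have $\bar z=z_0$ where $\Psi<\gamma$, and $\bar z=0$ where $\Psi>\gamma$.
\item For all $t$ outside the countable set $\cT$, we have $u_k(t)\to u(t):=\sfu(s(t))$ strongly in $H^1$ and $z_k(t)\wsto z(t):=\bar z(s(t))$ in $L^\infty(\Gamma_{\rm C})$.
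\item As measures on $[0,T]\times\overline\Omega$,
\[
 \eta_k\,\mathbb De(\dot u_k){:}e(\dot u_k)\dd t\dd x\wsto\sum_{t\in\cT}\delta_t\otimes h_t\dd x,\qquad h_t:=\int_{G\cap\{\sft=t,\ m>0\}}\frac{\mathbb De(\sfu'){:}e(\sfu')}m\dd s\in L^1(\Omega).
\]
For $t>0$ we have $h_t=0$ unless $z$ jumps at $t$.
\item For all $t\notin\cT$,
\[
 \cE(t,u(t),z(t))+\gamma\int_{\Gamma_{\rm C}}(z_0-z(t))\dd\nu+\sum_{\tau\in\cT,\ \tau<t}\int_\Omega h_\tau\dd x=\cE(0,u_0,z_0)-\int_0^t\langle\dot\ell,u\rangle\dd\tau .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\STEP{1. The solutions are ensembles.}
For $\eps>0$ this is Lemma \ref{l:repar}. Let $\eps=0$, and put
\[
 \mathsf s(t):=t+\gamma\int_{\Gamma_{\rm C}}(z_0-z(t))\dd\nu+\eta\int_0^t\|\dot u\|^2\dd\tau .
\]
By \eqref{eq:semiEB}, $\mathsf s(T)$ is bounded independently of $\eta$. Let $\sft$ be the continuous nondecreasing left inverse of $\mathsf s$, extended as a constant up to $S$. Set
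\[
 \sfu=u\circ\sft,\qquad G_u=[0,S],\qquad m_u=\sft'/\eta,\qquad G_z=\emptyset .
\]
Define $\sfz(\mathsf s(t))=z(t)$, extend by continuity in $L^1$, interpolate affinely across the gaps in the range of $\mathsf s$, and keep $\sfz$ constant after $\mathsf s(T)$. Then $\sfu$ is Lipschitz and (E2) holds. As paths we take the completed graphs of the monotone functions $\sfz(\cdot,x)$.

For a.a.\ $x$ the opening is continuous in time. Using \eqref{eq:semi} at rational times and the monotonicity of $z$, we find that $\psi(a(\vs))\le\gamma$ wherever $\zeta>0$. Thus $g=0$ along the path, which gives (P3). The expression in (P1) equals $(\gamma-\psi)|\zeta'|\ge0$. We test the first equation in \eqref{eq:fremond} with $\dot u$ and integrate the term $z\frac{\dd}{\dd t}\psi$ by parts along each path. This gives \eqref{eq:semiEB} at $t=T$ with $\EE\int\psi|\zeta'|\dd\sigma$ in place of $\gamma\int(z_0-z(T))\dd\nu=\EE\int\gamma|\zeta'|\dd\sigma$. The two terms are therefore equal, and (P1) follows. Condition (E3) holds on the range of $\mathsf s$ by construction, and across the gaps because all terms are affine there.

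\STEP{2. Passage to the limit.}
These ensembles are $\delta_k$-quasistatic of type $\alpha<1$ with $\delta_k=\max\{\eta_k,\eps_k,\eps_k/\eta_k\}$. Theorem \ref{th:main} provides a BV ensemble. We set $(G,m):=(G_u,m_u)$ and $\bar z(s):=\EE[\sfz(s)\,|\,x]$. Since $f$ is linear in $z$ and all paths are nonincreasing,
\[
 \cE_s=\cE(\sft(s),\cdot,\bar z(s)),\qquad\sfD_R([0,s])=\gamma\int_{\Gamma_{\rm C}}(z_0-\bar z(s))\dd\nu .
\]
This gives (1) and (3).

On each component of $G_z$, the input $a$ is constant by \eqref{eq:switch}, and the state at the left endpoint is stable. Since $\sfz$ is nonincreasing, it remains stable. So almost every path is stable for all $s$, and $\sfD_V=0$ by Lemma \ref{l:path}. Now (5) is \eqref{eq:EDB}. Assertion (2) holds for almost every path, because $\zeta$ can decrease only where $\psi\ge\gamma$, while stability forces $\sfz=0$ where $\psi>\gamma$. It carries over to $\bar z$.

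For (4) we apply Theorem \ref{th:main}(3) to $Q(w)=\int_\Omega\varphi\,\mathbb De(w){:}e(w)\dd x$ with $0\le\varphi\in C(\overline\Omega)$, and push forward by $\sft_k$. Finally, let $t>0$ and suppose that $\bar z$ is constant on $\sft^{-1}(t)$. On this interval $\cE_s$ does not depend on $s$ and $E$ is nonincreasing. At the left endpoint, which lies outside $G$, the energy $E$ is already minimal. So no energy is dissipated, and $h_t=0$.
\end{proof}

\appendix

\section{The chain rule}

\begin{proposition}\label{p:chain}
Suppose that {\rm(E1)} and {\rm(E2)} hold, that $\sft$ and $E$ are Lipschitz, that $\sfu\in C^{1/2}([0,S];\U)$, and that $\sfD_z=\lambda_z\dd s$ with $\lambda_z\le1$. Then
\[
 E'+\langle\dot\ell(\sft),\sfu\rangle\,\sft'\ge-m_u\|\xi\|^2-\lambda_z\qquad\text{a.e.\ in }(0,S).
\]
\end{proposition}

\begin{proof}
Fix $s$ and $h>0$. We write $a,z$ for the values at $s$ and $a_h,z_h$ for those at $s+h$, and we put $\Delta a=a_h-a$ and $\Delta z=z_h-z$. The assumptions give
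\[
 \|\Delta a\|_{L^q}\le Ch^{1/2},\qquad\|\Delta z\|_{L^p}\le Ch^{1/p}\quad\text{for }1\le p\le2 .
\]
We decompose $E(s+h)-E(s)=I_1+I_2+I_3+I_4$ with
\begin{align*}
 I_1&=-\langle\ell(\sft(s+h))-\ell(\sft(s)),\sfu(s+h)\rangle,&
 I_2&=\cE_s(\sfu(s+h))-\cE_s(\sfu(s)),\\
 I_3&=\EE\big[f(a_h,z_h)-f(a_h,z)-f(a,z_h)+f(a,z)\big],&
 I_4&=\EE\big[f(a,z_h)-f(a,z)\big].
\end{align*}

\STEP{1. The terms $I_1$ and $I_2$.}
For a.a.\ $s$ we have $I_1/h\to-\langle\dot\ell(\sft),\sfu\rangle\sft'$. If $s\notin G_u$, then $I_2\ge0$. For a.a.\ $s\in G_u$, the subgradient inequality and (E2) give $\liminf I_2/h\ge-m_u\|\xi\|^2$.

\STEP{2. The mixed term.}
Let $\omega:=1+|a|^r\in L^{q/r}$, which does not depend on $h$. By \eqref{eq:cross}, $|I_3|\le C\,\EE[(\omega+|\Delta a|^r)|\Delta a||\Delta z|]$. For $K>0$ and $q'=q/(q-1)$, H\"older's inequality yields
\[
 |I_3|\le CK\,h^{1/2+1/q'}+C\|\omega\ind_{\{\omega>K\}}\|_{L^{q/r}}\,h+Ch^{q/4+1/2}.
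\]
Since $q>2$, the first and the last exponent exceed $1$. Letting $h\to0$ and then $K\to\infty$, we get $I_3=o(h)$.

\STEP{3. The term $I_4$.}
Integrating (P1) gives, for almost every path,
\begin{equation}\label{eq:rho}
 f(a,z_h)-f(a,z)=-\sfd([s,s+h))+\rho,\qquad\rho:=\int_{\vs^{-1}([s,s+h))}\big(f_z(a(s),\zeta)-f_z(a(\vs),\zeta)\big)\cdot\zeta'\dd\sigma .
\end{equation}
If $s\in G_z$, then $\EE|\sfz'|^2=m_z^2\,\EE g^2\le m_z$ is bounded near $s$. By \eqref{eq:lip} we obtain $\EE|\rho|\le Ch^{3/2}$. Hence $I_4/h\to-\lambda_z(s)$ for a.a.\ $s\in G_z$.

For $s\notin G_z$ we split the probability space. By Kolmogorov's criterion the events $B_K:=\{\|a(\cdot)\|_{C^\beta}\le K\}$ increase to a set of full probability. On $B_K$ we have $|\rho|\le C_Kh^\beta\,\sfd([s,s+h))$. On its complement we use instead that $z$ is stable. By semiconvexity, \eqref{eq:slope}, and Jensen's inequality,
\[
 f(a,z_h)-f(a,z)\ge-R(\Delta z)-\tfrac\Lambda2|\Delta z|^2\ge-C\,\sfd([s,s+h)),
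\]
where $C$ does not depend on $K$. Let $\lambda_K\le\lambda_z$ be the density of the measure $\EE[(1-\ind_{B_K})\sfd]$. Combining the two estimates with \eqref{eq:rho}, we find
\[
 \liminf_{h\to0^+}I_4/h\ge-\lambda_z(s)-C\lambda_K(s)\qquad\text{for a.a.\ }s\notin G_z\text{ and all }K\in\mathbb N .
\]
The functions $\lambda_K$ decrease in $K$, and their integrals tend to zero by dominated convergence. So $\lambda_K\to0$ a.e., which completes the proof.
\end{proof}

\section{Relaxation at frozen input}

\begin{lemma}\label{l:ode}
For $\Theta>0$ and $(y,a,z_0)\in Y\times\R^n\times Z$, the problem $\dot z=v(y,a,z)$, $z(0)=z_0$, has a Lipschitz solution $z:[0,\Theta]\to Z$. It can be chosen as a Borel function of $(y,a,z_0)$, and it satisfies $|\dot z|\le C(1+|a|^{q/2})$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:slope}, a Lipschitz curve in $Z$ solves the equation if and only if
\begin{equation}\label{eq:EDI}
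 \int_0^\Theta\Big(R(\dot z)+f_z\cdot\dot z+\tfrac12|\dot z|^2+\tfrac12g^2\Big)\dd t\le0 .
\end{equation}
The left-hand side is lower semicontinuous under convergence of $(y,a)$ and uniform convergence of equi-Lipschitz curves. The solution sets are therefore compact and depend upper semicontinuously on the data. By the selection theorem of Kuratowski and Ryll-Nardzewski, it suffices to show that they are nonempty.

For a step size $\tau$, let $z_{i+1}$ minimize $R(z-z_i)+f_z(z_i)\cdot(z-z_i)+\frac1{2\tau}|z-z_i|^2$ over $Z$, and put $w_i=(z_{i+1}-z_i)/\tau$. Varying $z_{i+1}$ towards $z_i$ gives $R(w_i)+f_z(z_i)\cdot w_i+|w_i|^2\le0$, so the $w_i$ are bounded. Varying it in a direction $w\in Z-z_{i+1}$ and using the subadditivity of $R$ gives $R(w)+(f_z(z_i)+w_i)\cdot w\ge0$. By Hypothesis \ref{h:R} this extends to $w\in T_Z(z_{i+1})$. Thus $g(z_{i+1})\le|w_i|+o(1)$ as $\tau\to0$, uniformly in $i$. Any uniform limit of the affine interpolants therefore satisfies \eqref{eq:EDI}.
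\end{proof}

\end{document}
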